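\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.04in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Dtwo}{D^{L_2}}
\newcommand{\Adual}{A^\bot}
\newcommand{\paperparagraph}[1]{\paragraph{\normalfont\itshape #1}}
\title{Fractional Tilings As Exact Minimizers Of Quadratic Discrepancy\\
In Hamming Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
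For every alphabet size \(q\neq3\), every length, and every cardinality, we
give an explicit lower bound on total quadratic ball discrepancy. A code
attains it exactly when it tiles the space by a fractional ball. At
sphere-packing cardinalities these tilings are the perfect codes, so the
perfect-code benchmark holds for any number of errors, without Lloyd's
condition and without the classification of perfect codes. At other
cardinalities, the bound shows that all punctured Preparata codes and
infinitely many BCH codes are minimizers. It also gives the order \(2^n/N\) of
the least discrepancy of binary \(N\)-point codes of fixed rate. The theorem is
false for \(q=3\). There we prove the perfect-code benchmark for \(e\) errors
whenever the length is at least a constant times \(e^7\), which covers all but
finitely many nontrivial sphere-packing parameter sets. Finally, we exhibit
infinitely many parameter sets at which no minimizer corrects the largest
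possible number of errors.
\end{abstract}

\section{Introduction}

Perfect codes minimize total quadratic ball discrepancy, but they exist at very
few cardinalities, and the known proof goes through the list of their possible
parameters. Is there a single inequality behind this result, valid at every
radius and every cardinality?

Let \(G\) be an abelian group of order \(q\geq2\), and let
\(V_t\triangleq\sum_{j=0}^t\binom nj(q-1)^j\) be the volume of a Hamming ball
\(B(x,t)\subseteq G^n\). The discrepancy of a nonempty code
\(\C\subseteq G^n\) of size \(N\) is
\[
 \Dtwo(\C)\triangleq\sum_{t=0}^n\sum_{x\in G^n}
 \left(\frac{|\C\cap B(x,t)|}{N}-\frac{V_t}{q^n}\right)^2,
\]
and \(\Dtwo(q,n,N)\) denotes its minimum over all \(N\)-point codes.

Barg \cite{Barg} proved that binary perfect codes attain this minimum.
Zabokritskiy \cite[Thm.~2.1]{Z} proved, over every alphabet, that the perfect
codes are exactly the minimizers whenever one exists. For \(e\in\{1,2\}\)
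errors, that paper gives a lower bound, the \emph{benchmark}, under two
hypotheses: the sphere-packing condition \(NV_e=q^n\) and Lloyd's integral-root
condition. For \(e\geq3\) it invokes the classification of perfect codes. So
does the stability theorem of Grishin and Zabokritskiy \cite{GZ}. The third
open problem in \cite[Sec.~7]{Z} asks for a polynomial certificate at every
radius, and for its degree. The second asks whether some minimizer always
corrects as many errors as its cardinality allows.

Here we construct such a certificate for every \(q\neq3\), with neither
arithmetic hypothesis. When \(q^n/N\) is not the volume of a ball, we replace
the ball by a function of total mass \(q^n/N\) whose boundary has fractional
weight. We also treat the ternary alphabet, and we answer the second problem in
the negative.

\paperparagraph{Energy bounds and the present problem}
Our certificates are Hermite interpolants, as in the linear-programming bounds
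of Cohn and Kumar \cite{CK} and of Boyvalenkov, Dragnev, Hardin, Saff, and
Stoyanova \cite{BDHSS}. See \cite{AB,CZ} for the discrete theory. The
positivity argument of Section~\ref{sec:main} is a matrix form of that of
\cite{CK}. For \(q\geq4\), the discrepancy potential is completely monotonic
\cite{Z}. Our numerical bound is then in substance that of
\cite[Thm.~4.2]{BDHSS}, applied to the dual distribution as is done in \cite{Z}
for one and two errors. For these alphabets we add the description of equality
and a stability estimate at every cardinality.

For \(q=2,3\), complete monotonicity fails and those bounds do not apply
directly. In the binary case we use a fractional boundary two spheres thick.
The resulting tilings are the uniformly packed codes of Semakov, Zinoviev, and
Zaitsev \cite{SZZ}. The ternary case needs a certificate of one higher degree
and a separate proof of positivity.

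\paperparagraph{Our contributions}
\begin{itemize}
\item For \(q\neq3\) and all \(n,N\), an explicit lower bound is attained
exactly by fractional tilings. At packing radius \(e\), its certificate has
degree at most \(2e-1\).
\item For \(q=3\) and \(n\geq C_0e^7\), a certificate of degree \(2e\) proves
the benchmark. Some restriction on \((n,e)\) is necessary for a certificate of
this kind.
\item We obtain new infinite families of binary minimizers. At fixed rate we
also close the gap in Barg's bounds
\(cn^{-1/2}2^n/N\leq\Dtwo(2,n,N)\leq Cn^{1/2}2^n/N\) \cite[Sec.~1]{Barg}.
\item For every odd prime power \(q\), minimal discrepancy and maximal error
correction are incompatible at \((n,N)=(q+1,q^2-2)\).
\end{itemize}

\paperparagraph{Organization}
Section~\ref{sec:results} states the results, and Section~\ref{sec:reduction}
reduces the bounds to the construction of a polynomial.
Sections~\ref{sec:main} and~\ref{sec:ternary} construct it for \(q\neq3\) and
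for \(q=3\). Section~\ref{sec:linear} treats radii proportional to the length,
and Section~\ref{sec:counter} treats error correction. The appendix contains
the ternary error estimates.

\section{Main results and notation}
\label{sec:results}

\subsection{Fractional balls and the benchmark}

Let \(K_j=K_j^{(n,q)}\) be the Krawtchouk polynomials, defined by
\(\sum_jK_j(w)t^j=(1+(q-1)t)^{n-w}(1-t)^w\). Let
\[
 L_j(w)\triangleq\sum_{i=0}^jK_i(w)=K_j^{(n-1,q)}(w-1)
\]
be the Lloyd polynomials, and put \(L_{-1}\triangleq0\), \(V_{-1}\triangleq0\).
\emph{Lloyd's condition} at radius \(e\) says that \(L_e\) has \(e\) distinct
roots in \(\{1,\ldots,n\}\). Write
\(\E f\triangleq q^{-n}\sum_{w=0}^n\binom nw(q-1)^wf(w)\). The spectral weight
of \cite{Z} is
\begin{equation}
\label{eq:W}
 W(w)\triangleq\frac1{2\pi}\int_0^{2\pi}
 |1+(q-1)\exp(i\vartheta)|^{2(n-w)}\,|1-\exp(i\vartheta)|^{2(w-1)}\,d\vartheta .
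\end{equation}
We use this formula for real \(w>1/2\), with \(w<n+1/2\) when \(q=2\).

For a real number \(V\in(1,q^n]\), define \(k\) by \(V_{k-1}<V\leq V_k\), and put
\[
 \ell\triangleq\begin{cases}k-2,&q=2,\\ k-1,&q\geq3,\end{cases}
 \qquad
 \theta\triangleq\frac{V-V_\ell}{V_k-V_\ell}\in(0,1].
\]
The \emph{fractional ball} of volume \(V\) and its Fourier transform are
\[
 \varphi\triangleq(1-\theta)\one_{B(0,\ell)}+\theta\one_{B(0,k)},
 \qquad
 P\triangleq(1-\theta)L_\ell+\theta L_k .
\]
For a code of size \(q^n/V\), define the tiling defect
\[
 \Phi(\C)\triangleq\sum_{x\in G^n}\Bigl(\sum_{y\in\C}\varphi(x-y)-1\Bigr)^2 .
\]
We call \(\C\) a \emph{fractional tiling} if \(\Phi(\C)=0\). If \(V=V_e\), then
\(\varphi=\one_{B(0,e)}\), and the fractional tilings are the perfect
\(e\)-error-correcting codes.

By Lemma~\ref{lem:quadrature}, \(P\) has \(k\) real roots \(r_1<\cdots<r_k\),
all in the domain of \(W\). They need not be integers. Define
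\(b_1,\ldots,b_k\) by
\begin{equation}
\label{eq:quadrature}
 f(0)+\sum_{i=1}^kb_if(r_i)=V\,\E f
\end{equation}
for all polynomials \(f\) of degree less than \(k\). The \emph{benchmark} is
\[
 \delta(V)\triangleq\frac1{q^n}\sum_{i=1}^kb_iW(r_i).
\]
At \(V=V_1\) and \(V=V_2\), this agrees with the benchmarks of \cite{Z}.

\subsection{The bounds and their consequences}

\begin{theorem}[Benchmark at every cardinality]
\label{thm:main}
Let \(q\neq3\), \(n\geq1\), \(1\leq N<q^n\), and \(V=q^n/N\). Every \(N\)-point
code \(\C\subseteq G^n\) satisfies
\begin{equation}
\label{eq:main}
 \Dtwo(\C)\geq\delta(V)+\sigma\,\frac{\Phi(\C)}{N^2},
\end{equation}
where \(\sigma>0\) depends only on \(q,n,N\) and is given by \eqref{eq:sigma}.
Moreover, \(\Dtwo(\C)=\delta(V)\) if and only if \(\C\) is a fractional tiling.
\end{theorem}

\begin{remark}[The ternary exception]
The theorem is false for \(q=3\). In \(\F_3^4\), the code
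\(x_1+x_2+x_3+x_4=0\) is a fractional tiling, and its discrepancy is
\(\delta(3)=2W(4)/81=40/81\). The code \(x_1+x_2+x_3=0\) has the same size and
discrepancy \(2W(3)/81=28/81\).
\end{remark}

For ordinary balls, the bound does hold in long ternary spaces.

\begin{theorem}[Ternary benchmark]
\label{thm:ternary}
There is an absolute constant \(C_0\) with the following property. If \(q=3\),
\(e\geq1\), and \(n\geq C_0e^7\), then every code of size \(N\leq3^n/V_e\)
satisfies \(\Dtwo(\C)\geq\delta(V_e)\). Equality holds if and only if \(\C\) is
a perfect \(e\)-error-correcting code.
\end{theorem}

\begin{corollary}[Any number of errors]
\label{cor:perfect}
Let \(1\leq e\leq n\) and \(NV_e=q^n\). Assume that \(q\neq3\) or that Lloyd's
condition holds. Then every \(N\)-point code satisfies
\(\Dtwo(\C)\geq\delta(V_e)\), with equality if and only if it is perfect. For
\(q=3\), Lloyd's condition can be omitted for all but finitely many pairs
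\((n,e)\).
\end{corollary}

Perfect codes satisfy Lloyd's condition \cite{Delsarte}, so the corollary
contains \cite[Thms.~2.1--2.3]{Z}. Its proof uses those theorems only for
\(q=3\) and \(e\leq2\).

\begin{corollary}[Nonperfect minimizers]
\label{cor:families}
The following binary codes minimize discrepancy among all codes of their length
and size:
\[
\begin{array}{llll}
\text{shortened Hamming, }a\geq3 & n=2^a-2, & V=2^a, & \zeta=1,\\
\text{punctured Preparata, }a\geq4\text{ even} & n=2^a-1, & V=2^{2a-1}, & \zeta=2^{a/2},\\
\text{two-error-correcting BCH, }a\geq5\text{ odd} & n=2^a-1, & V=2^{2a}, & \zeta=2^{(a+1)/2}.
\end{array}
\]
With \(b\triangleq(n+1)(V-n-1)/\zeta^2\), the minimum is
\[
 2^{-n}\Bigl((V-1-b)\,W\bigl(\tfrac{n+1}2\bigr)+b\,W\bigl(\tfrac{n+1+\zeta}2\bigr)\Bigr),
\]
and the minimizers are exactly the fractional tilings.
\end{corollary}

Barg's linear-programming examples \cite[Sec.~5]{Barg} already include the
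first family and, by computer, some short BCH codes.

\begin{corollary}[Fixed rate]
\label{cor:rate}
If \(n^{-1}\log_2N\to R\in(0,1)\), then \(\Dtwo(2,n,N)=\Theta_R(2^n/N)\).
\end{corollary}

\begin{theorem}[Minimizers need not correct the most errors]
\label{thm:counter}
Let \(q\) be an odd prime power, \(n=q+1\), and \(N=q^2-2\). Some \(N\)-point
code corrects \((q-1)/2\) errors, but no discrepancy minimizer does.
\end{theorem}

\section{Quadrature and spectral reduction}
\label{sec:reduction}

Let \(A_j\) be the distance distribution of \(\C\), with \(A_0=1\). Its dual
distribution \(\Adual_w\triangleq N^{-1}\sum_jA_jK_w(j)\) satisfies
\cite{Delsarte}
\begin{equation}
\label{eq:delsarte}
 \Adual_0=1,\qquad \Adual_w\geq0,\qquad
 \sum_{w=0}^n\Adual_wK_j(w)=\frac{q^n}NA_j .
\end{equation}
Parseval's identity gives
\begin{equation}
\label{eq:parseval}
 \Dtwo(\C)=\frac1{q^n}\sum_{w=1}^n\Adual_wW(w),
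 \qquad
 \frac{\Phi(\C)}{N^2}=\frac1{q^n}\sum_{w=1}^n\Adual_wP(w)^2 .
\end{equation}
The first formula is proved in \cite[Sec.~3]{Z}, and the second assumes
\(NV=q^n\). A function on \(\{0,\ldots,n\}\) is \emph{positive definite} if it
is a nonnegative combination of \(K_0,\ldots,K_n\). Products of such functions
are positive definite, and so are \(P\) and all the \(L_j\).

Put \(m\triangleq n-1\) and \(Z\triangleq L_1(w)=1+(q-1)n-qw\). The Krawtchouk
recurrence for length \(m\) reads
\begin{equation}
\label{eq:recurrence}
 ZL_j=(j+1)L_{j+1}+(q-2)jL_j+(q-1)(n-j)L_{j-1}.
\end{equation}
Let \(\mu\) be the law of \(t=1-(4/q)\sin^2(\vartheta/2)\) for uniform
\(\vartheta\). This is the arcsine law on \([1-4/q,1]\). Define
\(\tau=\tau(t)\) and \(\Lambda\) by
\[
 \exp(q\tau)=\frac{1+(q-1)t}{1-t},\qquad
 \Lambda(\tau)\triangleq\log\frac{\exp((q-1)\tau)+(q-1)\exp(-\tau)}q .
\]
Then \(\Lambda\) is strictly convex, \(\Lambda'(\tau)=(q-1)t\), and
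\eqref{eq:W} becomes
\begin{equation}
\label{eq:laplace}
 W=q^m\int G_t\,d\mu(t),\qquad
 G_t(w)\triangleq(1+(q-1)t)^{n-w}(1-t)^{w-1}=\exp\bigl(\tau Z-m\Lambda(\tau)\bigr).
\end{equation}
Note that \(G_t=\sum_jt^jL_j\). If \(q\geq4\), then \(\tau\geq0\) on the support
of \(\mu\). If \(q=2\), then \(\Lambda\) is even and \(\tau\) has a symmetric
law. Neither property holds for \(q=3\).

\begin{lemma}[Nodes and quadrature]
\label{lem:quadrature}
Let \(J\) be the matrix of multiplication by \(Z\) modulo \(P\) in the basis
\(L_0,\ldots,L_{k-1}\). It is tridiagonal, with positive entries next to the
diagonal, and its diagonal vanishes if \(q=2\). The roots of \(P\) are real,
simple, and at least \(1\). If \(q=2\), they are at most \(n\). Formula
\eqref{eq:quadrature} holds for \(\deg f\leq k+\ell\), and for \(\deg f\leq2k\)
if \(\theta=1\).
\end{lemma}

\begin{proof}
The matrix comes from \eqref{eq:recurrence} and the substitution
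\(L_k=\theta^{-1}(P-(1-\theta)L_\ell)\). For \(q\geq3\), the substitution only
lowers the last diagonal entry. For \(q=2\) and \(k\geq2\), it lowers the
coefficient of \(L_{k-2}\) in \(ZL_{k-1}\) to \(n+1-k/\theta\). This is
positive, because \(V>V_{k-1}\) gives
\(\theta>\binom n{k-1}/\binom{n+1}k=k/(n+1)\). Hence the eigenvalues \(Z(r_i)\)
of \(J\) are real and simple.

Entrywise, \(J\) is at most the leading block of the corresponding matrix for
\(L_n\), whose roots are \(1,\ldots,n\). After adding a multiple of the
identity, Perron--Frobenius monotonicity gives \(Z(r_i)\leq Z(1)\), that is,
\(r_i\geq1\). For \(q=2\), the polynomial \(P\) is even or odd in \(Z\), so also
\(r_i\leq n\).

Orthogonality gives \(\E(PK_i)=K_i(0)\) for \(i\leq\ell\), and for \(i\leq k\)
if \(\theta=1\). Since \(P(0)=V\), formula \eqref{eq:quadrature} holds for these
polynomials \(PK_i\). Division by \(P\) completes the proof.
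\end{proof}

A \emph{certificate} for \(V\) is a positive-definite polynomial \(H\), of
degree in the range of Lemma~\ref{lem:quadrature}, such that \(W-H=P^2R_H\) with
\(R_H\) continuous and positive on the domain of \(W\). Given one, put
\begin{equation}
\label{eq:sigma}
 \sigma\triangleq\min_{w\in\{1,\ldots,n\}}R_H(w).
\end{equation}

\begin{proposition}[The certificate criterion]
\label{prop:criterion}
Let \(q\geq2\). Every fractional tiling of size \(q^n/V\) has discrepancy
\(\delta(V)\). If a certificate for \(V\) exists, then every code of size
\(q^n/V\) satisfies \eqref{eq:main}, and every smaller code satisfies
\(\Dtwo(\C)>\delta(V)\).
\end{proposition}

\begin{proof}
Let \(\C\) be a fractional tiling. By \eqref{eq:parseval}, \(\Adual_w=0\) for
\(w\geq1\) unless \(P(w)=0\). If \(k\geq2\), then \(\varphi(0)=1\), and the
tiling identity at the codewords gives \(A_1=\cdots=A_k=0\). For every \(k\),
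\eqref{eq:delsarte} therefore gives \(\sum_w\Adual_wf(w)=V\,\E f\) when
\(\deg f<k\). Thus the dual mass at \(r_i\) is \(b_i\), and
\(\Dtwo(\C)=\delta(V)\).

Now let \(H=\sum_{j=0}^n\eta_jK_j\) on \(\{0,\ldots,n\}\) be a certificate.
Since \(H(r_i)=W(r_i)\), the quadrature gives \(q^n\delta(V)=V\eta_0-H(0)\). For
any code, put \(V'\triangleq q^n/N\). Then \eqref{eq:delsarte} and
\eqref{eq:parseval} give
\[
 q^n\bigl(\Dtwo(\C)-\delta(V)\bigr)
 =(V'-V)\eta_0+V'\sum_{j\geq1}\eta_jA_j+\sum_{w\geq1}\Adual_wP(w)^2R_H(w).
\]
If \(V'\geq V\), all terms are nonnegative, and \(V'=V\) gives \eqref{eq:main}.
If \(V'>V\), we show that the right side is positive. When \(k=1\), either
\(\eta_0>0\), or \(H\) is a nonzero multiple of \(K_1\), or \(\theta=1\). The
second case is impossible unless \(q\geq3\). So we may assume that
\(\varphi(0)=1\). The function \(\one_\C*\varphi\) is then at least \(1\) on
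\(\C\) and has mean \(V/V'<1\). It is nonconstant, so the last sum is positive.
\end{proof}

\section{Alphabets of size other than three}
\label{sec:main}

Let \(h\) be the Hermite interpolant of \(W\) at the roots of \(P^2\). It has
degree less than \(2k\). We also call it the remainder of \(W\) modulo \(P^2\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that \(h\) is a certificate. By \eqref{eq:laplace}, \(W^{(2k)}>0\), so
the interpolation error formula gives \(W-h=P^2R_h\) with \(R_h>0\). For
\(q\geq4\), we have \(\deg h\leq2k-1=k+\ell\). For \(q=2\), both \(W\) and
\(P^2\) are even in \(Z\). Hence so is \(h\), and \(\deg h\leq2k-2=k+\ell\).

It remains to prove positive definiteness. Modulo \(P^2\), use the basis
\[
 L_0,\ldots,L_{k-1},\ PL_0,\ldots,PL_{k-1},
\]
whose members are positive definite. The matrix \(M\) of multiplication by \(Z\)
has two diagonal blocks equal to \(J\). Its only other nonzero entry is
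\(k/\theta\), the coefficient of \(P\) in \(ZL_{k-1}\). By \eqref{eq:laplace},
the coordinates of \(h\) form the first column of
\[
 q^m\int\exp(\tau M)\exp(-m\Lambda(\tau))\,d\mu(t).
\]
The off-diagonal entries of \(M\) are nonnegative, so \(\exp(\tau M)\) is
entrywise nonnegative for \(\tau\geq0\). This settles \(q\geq4\). For \(q=2\),
symmetry replaces \(\exp(\tau M)\) by \(\cosh(\tau M)\). This matrix is
entrywise nonnegative because \(M\) is. Proposition~\ref{prop:criterion}
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
For \(q=2\), we have \(L_2=(Z^2-n+1)/2\) and \(L_3=Z(Z^2-3n+5)/6\). In the
first family, \(k=2\), \(\theta=2/n\), and \(P=(Z^2-1)/n\). In the other two,
\(k=3\) and \(\theta\) is \(3/n\) and \(6/(n-1)\), respectively, so
\(P=\theta Z(Z^2-\zeta^2)/6\). The nonzero dual weights of these codes are
\((n+1\pm\zeta)/2\) and, in the last two families, \((n+1)/2\)
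\cite[Chs.~1 and~15]{MS}. Thus \(\Phi=0\) by \eqref{eq:parseval}. The value
follows from the symmetry of \(W\) and from \eqref{eq:quadrature} with \(f=1\)
and \(f=Z^2\).
\end{proof}

\section{The ternary alphabet}
\label{sec:ternary}

Let \(q=3\) and \(V=V_e\), so that \(P=L_e\). The interpolant \(h\) need not be
positive definite. We repair it by adding a multiple of \(L_e^2\).

\subsection{The corrected interpolant}

We use the scaling in which Lloyd polynomials tend to the monic Hermite
polynomials \(\He_j\), as in Bannai's work on perfect codes \cite{Bannai}. Put
\[
 \varepsilon\triangleq(2m)^{-1/2},\qquad z\triangleq\varepsilon Z,\qquad
 Q_j\triangleq j!\,\varepsilon^jL_j .
\]
Then \eqref{eq:recurrence} becomes
\begin{equation}
\label{eq:scaled}
 zQ_j=Q_{j+1}+\varepsilon jQ_j+j\bigl(1-2\varepsilon^2(j-1)\bigr)Q_{j-1}.
\end{equation}
Substitute \(\tau=\varepsilon s\) in \eqref{eq:laplace}. Since
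\(dt/d\tau=(1+2t)(1-t)\), the weight \(W\) is a positive constant times
\[
 \widetilde W(z)\triangleq\int\exp(sz)\nu_\varepsilon(s)\,ds,\qquad
 \nu_\varepsilon(s)\triangleq
 \frac{\exp(-m\Lambda(\varepsilon s))\,\omega(\varepsilon s)}{\sqrt{2\pi}} .
\]
Here \(\omega(\tau)\triangleq(1+2t)(1-t)^{1/2}(1+3t)^{-1/2}\) for \(t>-1/3\),
and \(\omega\triangleq0\) otherwise. The function \(\omega\) is integrable,
\(\omega(\tau)=1+O(\tau^2)\), and \(\Lambda(\tau)=\tau^2+\tau^3/3+O(\tau^4)\).
Let \(\nu_0\) be the standard normal density and put
\(S\triangleq\varepsilon^{-1/3}\). With an absolute constant \(c_1>0\), we get
\begin{equation}
\label{eq:density}
\begin{aligned}
 \nu_\varepsilon(s)&=\nu_0(s)\bigl(1-\varepsilon s^3/6+O(\varepsilon^2(1+s^6))\bigr)
 &&(|s|\leq S),\\
 m\Lambda(\varepsilon s)&\geq c_1S|s| &&(|s|\geq S),
\end{aligned}
\end{equation}
where the second line uses the convexity of \(\Lambda\).

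In this section, \(h\) is the remainder of \(\widetilde W\) modulo \(Q_e^2\),
and \(h^0\) is the remainder of \(W^0\triangleq\exp(z^2/2)\) modulo
\(\He_e^2\). Write \(\He_e^2=\prod_{i=1}^e(z^2-y_i)\) with
\(y_1\geq\cdots\geq y_e\geq0\), and put \(g(y)\triangleq\exp(y/2)\). As a
polynomial in \(y=z^2\), \(h^0\) interpolates \(g\) at \(y_1,\ldots,y_e\).
Using square brackets for divided differences, define
\[
 c\triangleq\tfrac34\,g[0,y_1,\ldots,y_e],\qquad
 H\triangleq h+cQ_e^2=\sum_{j=0}^{2e}a_jQ_j,\qquad
 h^0+c\He_e^2=\sum_{j\text{ even}}a_j^0\He_j .
\]

\begin{lemma}[Uniform expansion]
\label{lem:uniform}
Suppose that \(\varepsilon e^{7/2}\) is below a sufficiently small absolute
constant. Then \((\widetilde W-H)/Q_e^2\geq c/6\) on the domain of
\(\widetilde W\). Moreover, \(a_j^0>0\) for even \(j\leq2e\), and
\[
 a_j=\begin{cases}
 a_j^0\bigl(1+O(\varepsilon^2e^3)\bigr),&j\text{ even},\\
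 \varepsilon a_j^1+O(\varepsilon^2e^{7/2}a_{j+1}^0),&j\text{ odd},
 \end{cases}
\]
where \(a_j^1\) depends only on \(e,j\), and the implied constants are absolute.
\end{lemma}

The proof is in Appendix~\ref{app:uniform}. The odd coefficients vanish in the
limit, so positive definiteness is decided by their first-order terms.

\begin{lemma}[First-order sign]
\label{lem:sign}
For every even \(j\) with \(0\leq j\leq2e-2\),
\[
 \Delta_j\triangleq a_{j+1}^1+(j+2)a_{j+2}^0\geq\tfrac14(j+2)a_{j+2}^0 .
\]
\end{lemma}

\begin{proof}
These numbers do not depend on \(n\). We may therefore fix \(e\), let
\(\varepsilon\to0\), and compute up to \(O(\varepsilon^2)\). Put
\(\partial\triangleq d/dz\) and
\[
 T\triangleq\frac{\partial^3}3-\frac{z\partial^2}2,\qquad
 U\triangleq\frac{ez}3-\frac{z^2+2e-2}6\,\partial,\qquad
 U'\triangleq U-\frac{5z}6 .
\]
The generating function
\[
 \sum_jQ_j\frac{s^j}{j!}=G_{\varepsilon s}
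 =\exp(sz-s^2/2)\bigl(1+\varepsilon(s^3/3-zs^2/2)\bigr)
\]
gives \(Q_j=(1+\varepsilon T)\He_j\). The equation
\(\He_e''=z\He_e'-e\He_e\) then gives \(Q_e^2=(1+\varepsilon U)\He_e^2\). By
\eqref{eq:density}, locally uniformly for complex \(z\),
\[
 \widetilde W=\bigl(1-\varepsilon(z^3+3z)/6\bigr)W^0=(1+\varepsilon U')W^0 .
\]
By the product rule, \(1+\varepsilon U'\) sends multiples of \(\He_e^2\) to
multiples of \(Q_e^2\), to this order. Also \(\deg U'h^0\leq2e-1\), because
\(\deg h^0\leq2e-2\). Hence \(h=(1+\varepsilon U')h^0\), and so
\[
 \sum_{j\text{ even}}\Delta_j\He_{j+1}
 =(U'-T+\partial)h^0+c\,(U-T+\partial)\He_e^2 .
\]
The relations \(z\He_j=\He_{j+1}+j\He_{j-1}\) and \(\He_j'=j\He_{j-1}\) yield
\begin{align*}
 6(U-T+\partial)\He_j&=(2e-j)\He_{j+1}+j(j+6)\He_{j-1},\\
 6(U'-T+\partial)\He_j&=(2e-5-j)\He_{j+1}+j(j+1)\He_{j-1}.
\end{align*}
Write \(h^0=\sum\alpha_j\He_j\) and \(\He_e^2=\sum\gamma_j\He_j\). All these
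coefficients are nonnegative (see \eqref{eq:h0} and \eqref{eq:product}), and
\(a_j^0=\alpha_j+c\gamma_j\). We obtain
\begin{equation}
\label{eq:Delta}
 6\Delta_j=(2e-5-j)\alpha_j+(j+2)(j+3)\alpha_{j+2}
 +c(2e-j)\gamma_j+c(j+2)(j+8)\gamma_{j+2}.
\end{equation}
This proves the lemma for \(j\leq2e-6\).

Two values of \(j\) remain. The Jacobi matrix of \(\He_e\) gives
\(y_i\leq Y\triangleq4(e-1)\) and \(\sum_iy_i=e(e-1)\). For \(0\leq y\leq Y\),
the \((i-1)\)st derivative of \((g(y)-1)/y=\frac12\int_0^1g(xy)\,dx\) is
\[
 \frac{g^{(i-1)}(y)}2\int_0^1x^{i-1}\exp\Bigl(\frac{(x-1)y}2\Bigr)dx
 \geq\frac{g^{(i-1)}(y)}{2i+Y},
\]
since \(\exp(x-1)\geq x\). Therefore
\begin{equation}
\label{eq:ratio}
 g[y_1,\ldots,y_i]\leq(2i+Y)\,g[0,y_1,\ldots,y_i].
\end{equation}
In particular, \(\alpha_{2e-2}=g[y_1,\ldots,y_e]\leq(8e-16/3)c\). Since
\(\alpha_{2e}=0\), \(\gamma_{2e}=1\), and \(\gamma_{2e-2}=e^2\),
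\[
 \Delta_{2e-2}=(e^2+2e)c-\tfrac12\alpha_{2e-2}\geq(e^2-2e+8/3)c\geq ec,
\]
which suffices because \(a_{2e}^0=c\).

Finally let \(e\geq2\) and \(j=2e-4\). Divided differences of \(g\) increase
with the nodes, so \eqref{eq:ratio} gives
\(g[y_1,\ldots,y_{e-1}]\leq6(e-1)\alpha_{2e-2}\). Also
\(\sum_{i<e}y_i\geq(e-1)^2\). Newton's interpolation formula now gives
\[
 \alpha_{2e-4}
 =\Bigl(\tbinom{2e-2}2-\sum_{i<e}y_i\Bigr)\alpha_{2e-2}+g[y_1,\ldots,y_{e-1}]
 \leq(e-1)(e+4)\alpha_{2e-2}.
\]
As \(e+4\leq4e-2\), the first two terms of \eqref{eq:Delta} have a nonnegative
sum. Moreover \(\alpha_{2e-2}\leq4ce^2\), so
\(c\gamma_{2e-2}\geq a_{2e-2}^0/5\). The last term of \eqref{eq:Delta} then
gives \(\Delta_j\geq\frac4{15}(j+2)a_{j+2}^0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
For odd \(j\), the identity \(L_{j+1}=L_j+K_{j+1}\) gives
\[
 a_jQ_j+a_{j+1}Q_{j+1}
 =j!\,\varepsilon^j\Bigl(\bigl(a_j+\varepsilon(j+1)a_{j+1}\bigr)L_j
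 +\varepsilon(j+1)a_{j+1}K_{j+1}\Bigr).
\]
If \(C_0\) is large, then \(\varepsilon e^{7/2}\) is small. The two lemmas show
that the even coefficients are positive and that
\[
 a_j+\varepsilon(j+1)a_{j+1}
 \geq\varepsilon(j+1)a_{j+1}^0\bigl(\tfrac14-O(\varepsilon e^{7/2})\bigr)>0 .
\]
Thus \(H\) is positive definite. Multiplied by the constant \(W/\widetilde W\),
it is a certificate of degree \(2e\), and Proposition~\ref{prop:criterion}
applies.
\end{proof}

\subsection{Sphere-packing parameters}

The next lemma is classical, and its proof follows the method of
Tiet\"av\"ainen \cite{T}. We include it to show how little arithmetic is needed.

\begin{lemma}[Ternary arithmetic]
\label{lem:arithmetic}
Let \(q=3\), \(2\leq e<n\), and \(V_e=3^a\). Then \(n\geq e+2^{e-1}\). If
\(e\geq3\), Lloyd's condition fails.
\end{lemma}

\begin{proof}
The number \(3^n-3^a=\sum_{j>e}\binom nj2^j\) is divisible by \(2^{e+1}\), and
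\(3\) has order \(2^{e-1}\) modulo \(2^{e+1}\). Since \(e\leq a<n\), the first
claim follows.

Suppose that \(e\geq3\) and that the roots are integers. Evaluating \(L_e\) at
\(0\) and \(1\) gives
\[
 3^e\prod_ir_i=e!\,3^a,\qquad 3^e\prod_i(r_i-1)=2^em(m-1)\cdots(m-e+1).
\]
The parts of the \(r_i\) prime to \(3\) have product less than \(e!\). Two of
them therefore coincide, and \(r_e\geq3r_1\). The symmetrized form of \(J\)
shows that \(-\varrho\leq2m+3-3r_i\leq\varrho+e-1\), where
\(\varrho\triangleq\sqrt{8m(e-1)}\). Hence \(4m<4\varrho+3(e-1)\), which forces
\(m<9.5(e-1)\). With the first claim, this gives \(e\leq6\).

For \(e=3,4,5,6\), we have \(m\leq18,28,37,47\), respectively. In these ranges,
\(3^e\) divides \(m(m-1)\cdots(m-e+1)\) only for \((e,m)=(4,27)\). There
\(V_4=355\,377\), which is not a power of \(3\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perfect}]
For \(q\neq3\), apply Theorem~\ref{thm:main}. Let \(q=3\). If \(e=n\), every
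one-point code is perfect, and Proposition~\ref{prop:criterion} applies. If
\(e<n\) and Lloyd's condition holds, then \(e\leq2\) by
Lemma~\ref{lem:arithmetic}, and the assertion is \cite[Thms.~2.2 and~2.3]{Z}.
Finally, only finitely many pairs satisfy \(2^{e-1}\leq n<C_0e^7\), and
Theorem~\ref{thm:ternary} covers all other sphere-packing pairs with \(e<n\).
\end{proof}

\section{Radii proportional to the length}
\label{sec:linear}

We now evaluate the quadrature when \(e/n\) has a positive limit. This gives
Corollary~\ref{cor:rate} and an obstruction in the ternary case. For
\(-1/(q-1)<t<1\), put
\[
 d(t)\triangleq1-\exp\bigl(2\Lambda(\tau/2)-\Lambda(\tau)\bigr)
 =1-\left(\frac{\sqrt{1+(q-1)t}+(q-1)\sqrt{1-t}}q\right)^2 .
\]
This function vanishes at \(0\) and increases strictly as \(t\) moves away from
\(0\).

\begin{lemma}[Limit of the quadrature]
\label{lem:limit}
Fix \(q\), and let \(V=V_e\) with \(e/n\to a\in(0,1/2)\). Then \(b_i>0\) and
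\(r_i\in[1,n]\). The functions
\(\Psi_n(t)\triangleq V_e^{-1}\sum_ib_iG_t(r_i)\) are uniformly bounded. They
tend to \(1/(1-t)\) if \(d(t)<a\), and to \(0\) if \(d(t)>a\).
\end{lemma}

\begin{proof}
Put \(\bar w\triangleq(q-1)n/q\) and
\(\lambda_i\triangleq b_ir_i/(V_e\bar w)\). Applying \eqref{eq:quadrature} to
\(wf(w)\) shows that the \(r_i\) and \(\lambda_i\) are the Gauss nodes and
weights of the law \(1+\mathrm{Bin}(m,1-1/q)\). This proves the first assertion.

The symmetric Jacobi matrix \(\mathcal J\) of \(Z\) for this law has entries
\(\mathcal J_{jj}=(q-2)j\) and \(\mathcal J_{j,j-1}=\sqrt{(q-1)j(n-j)}\). The
row sums of its leading \(e\times e\) block \(\mathcal J_e\) are at most
\[
 \bigl((q-2)a+2\sqrt{(q-1)a(1-a)}+o(1)\bigr)n .
\]
The constant here is less than \(q-1\), so \(\bar w/r_i=O(1)\).

Let \(y(x)\) and \(\tilde y(x)\) be the first columns of \(\exp(x\mathcal J)\)
and \(\exp(x\mathcal J_e)\). By \eqref{eq:laplace},
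\[
 y_j(x)=\exp(m\Lambda(x))\,t(x)^j\sqrt{\tbinom mj(q-1)^j},
\]
where \(t(\cdot)\) is the inverse of \(\tau(\cdot)\). We have
\(|\tilde y_j(x)|\leq|y_j(x)|\). For \(x\geq0\) this holds because
\(x\mathcal J\) has nonnegative off-diagonal entries. For \(x<0\) the same is
true after conjugation by \(\mathrm{diag}((-1)^j)\).

For \(x\) between \(0\) and \(\tau\), the numbers
\(\exp(-m\Lambda(\tau))y_j(x)y_j(\tau-x)\), \(0\leq j\leq m\), form a binomial
distribution. Its parameter is
\(1-\exp(\Lambda(x)+\Lambda(\tau-x)-\Lambda(\tau))\leq d(t)\), with equality at
\(x=\tau/2\). Hence
\[
 F(t)\triangleq\sum_i\lambda_iG_t(r_i)
 =\exp(-m\Lambda(\tau))\,\|\tilde y(\tau/2)\|^2
 \leq\Pr\bigl(\mathrm{Bin}(m,d(t))<e\bigr).
\]
The derivative of \(\langle y(\tau-x),\tilde y(x)\rangle\) is
\(-\mathcal J_{e,e-1}y_e(\tau-x)\tilde y_{e-1}(x)\), and
\(\mathcal J_{e,e-1}|y_e|\leq qm|y_{e-1}|\). Integration from \(0\) to \(\tau\)
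gives
\[
 1-F(t)\leq qm|\tau|\Pr\bigl(\mathrm{Bin}(m,d(t))\geq e-1\bigr).
\]
Thus \(F(t)\to1\) if \(d(t)<a\), and \(F(t)\to0\) if \(d(t)>a\).

Since \(F\leq1\) everywhere, for all real \(x\) we have
\[
 \sum_i\lambda_iG_t(r_i)\exp(xZ(r_i))\leq\exp\bigl(m\Lambda(\tau+x)-m\Lambda(\tau)\bigr).
\]
By Chernoff's bound, the masses \(\lambda_iG_t(r_i)\) concentrate where
\(Z(r_i)/m\to(q-1)t\), that is, where \(r_i/\bar w\to1-t\). The lemma follows
from \(\Psi_n(t)=\sum_i\lambda_iG_t(r_i)\,\bar w/r_i\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Take the largest \(e\) with \(V_e\leq2^n/N\). Then \(e/n\) tends to a point of
\((0,1/2)\), and \(V_e=\Theta_R(2^n/N)\). The certificate for \(V_e\) and
Lemma~\ref{lem:limit} give
\[
 \Dtwo(2,n,N)\geq\delta(V_e)=\frac{V_e}2\int\Psi_n\,d\mu=\Omega_R(2^n/N).
\]

For the upper bound, choose a uniformly random flag of subspaces
\(\C_0\subset\cdots\subset\C_n=\F_2^n\) with \(\dim\C_j=j\). Write
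\(N=\sum_{j\in I}2^j\), and let \(\C\) be the union of the disjoint cosets
\(\C_{j+1}\setminus\C_j\), \(j\in I\). The quantity
\(\|\one_\C\|\triangleq|\C|\Dtwo(\C)^{1/2}\) is a translation-invariant seminorm
of \(\one_\C\). The cosets with \(j<j_0\triangleq\lfloor Rn/4\rfloor\)
contribute at most \(2^{j_0}\sqrt{(n+1)2^n}=o(\sqrt{2^nN})\) to it.

A nonzero vector lies in \(\C_j^\bot\) with probability at most \(2^{-j}\).
Hence, for a small \(\gamma=\gamma(R)>0\), with probability \(1-o(1)\) all
nonzero weights in \(\C_{j_0}^\bot\) lie in \([\gamma n,(1-\gamma)n]\). The same
then holds for \(\C_j^\bot\), \(j\geq j_0\). In this range, the closed form of
\(W\) \cite[Eq.~(37)]{Barg} gives
\[
 \binom nwW(w)=\frac nw\binom{2n-2w}{n-w}\binom{2w-2}{w-1}=O_R(4^n/n).
\]
Conditionally on this event, \eqref{eq:parseval} shows that \(\Dtwo(\C_j)\) has
mean \(O_R(2^{n-j})\) for \(j\geq j_0\). So \(\|\one_{\C_j}\|\) has mean
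\(O_R(2^{(n+j)/2})\). Summing over \(j\in I\), we find a flag with
\(\|\one_\C\|=O_R(\sqrt{2^nN})\).
\end{proof}

\begin{proposition}[The ternary obstruction]
\label{prop:obstruction}
Let \(q=3\) and \(e=\lfloor2n/27\rfloor\), with \(n\) large. No
positive-definite polynomial of degree at most \(2e\) lies below \(W\) on the
real interval \([1,n]\) and agrees with \(W\) at the roots of \(L_e\).
\end{proposition}

\begin{proof}
Suppose that \(H=\sum\eta_jK_j\) is such a polynomial. Divide each quadrature
\eqref{eq:quadrature} by its volume, and regard it as a probability measure. Let
\(\pi\) be the measure for length \(n\) and radius \(e\). The volume \(V_e\)
lies between the volumes of the balls of radii \(e\) and \(e+1\) in length
\(n-1\). Hence some convex combination \(\pi'\) of the measures for these two
balls has the same mass at \(0\) as \(\pi\).

Since \(K_j^{(n,3)}=K_j^{(n-1,3)}+2K_{j-1}^{(n-1,3)}\), we have
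\[
 \int H\,d\pi'=\eta_0+2\eta_1\geq\eta_0=\int H\,d\pi .
\]
Removing the atoms at \(0\) gives \(\int_{w>0}W\,d\pi'\geq\int_{w>0}W\,d\pi\).
The function \(G_t\) for length \(n\) is \(1+2t\) times that for length \(n-1\).
Also \(d(-1/3)=d(11/27)=2/27\). If \(H\) existed for infinitely many \(n\),
Lemma~\ref{lem:limit} would therefore give
\[
 0\leq\int_{-1/3}^{11/27}\frac{t\,dt}{(1-t)\sqrt{(1-t)(t+1/3)}}
 =\frac{3\sqrt5}4-\arccos\Bigl(-\frac19\Bigr)<1.678-1.681,
\]
a contradiction.
\end{proof}

\section{Discrepancy and error correction}
\label{sec:counter}

We use Stolarsky's invariance principle in the form of \cite[Sec.~3]{Z}:
\begin{equation}
\label{eq:stolarsky}
 \Dtwo(\C)=\text{const}-\frac1{N^2}\sum_{x,y\in\C}\lambda(\wt(x-y)),\qquad
 \lambda(j+1)-\lambda(j)=q^{n-1}p_j,
\end{equation}
where \(p_j\triangleq\int t^j\,d\mu\) and the constant depends only on \(q,n\).

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
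A code corrects \((q-1)/2\) errors exactly when any two of its words agree in at
most one of the \(q+1\) coordinates. We first show that in such a code of size
\(q^2-2\), all distances equal \(q\).

Each coordinate divides the code into \(q\) classes according to the symbol. The
number of agreeing pairs is least exactly when two classes are \emph{short}, of
size \(q-1\), and the others are \emph{full}, of size \(q\). Summed over all
coordinates, this least number is \((q^2-1)(q^2-4)/2=\binom N2-1\). Suppose that
some distance is \(q+1\). Then every coordinate has these class sizes, and
exactly one pair \(\{u,v\}\) agrees nowhere. Counting the agreements of a single
word shows that \(u\) and \(v\) each lie in three short classes, and that every
other word lies in two.

A full class \(B\) meets every class \(B'\) of another coordinate. Indeed, take
\(x\in B'\setminus\{u,v\}\). If \(x\notin B\), then \(x\) agrees with the \(q\)
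words of \(B\) in \(q\) distinct coordinates, and one of these is the coordinate
of \(B'\). It follows that, in each of the \(q\) other coordinates, a short class
has exactly one word lying in a short class. As it has only \(q-1\) words, it
must contain \(u\) or \(v\). But there are \(2(q+1)>6\) short classes, a
contradiction.

Thus all codes in question have the same discrepancy. To construct one, encode
each point of the affine plane \(\F_q^2\) by the \(q+1\) lines through it, and
delete two points. Let \(B\) be the line through the deleted points. Now take a
point off \(B\), and change its symbol in the direction of \(B\) to \(B\). Then
\(q-2\) distances drop to \(q-1\), and \(q-1\) distances rise to \(q+1\). By
\eqref{eq:stolarsky}, the discrepancy strictly decreases provided that
\begin{equation}
\label{eq:gain}
 (q-1)p_q>(q-2)p_{q-1}.
\end{equation}

For \(q=3\), this reads \(14/27>1/3\). For \(q\geq5\), put
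\(t_0\triangleq1-4/q>0\), so that \(p_1=(1+t_0)/2\). Integrating the derivative
of \(t^j\sqrt{(1-t)(t-t_0)}\) over \([t_0,1]\) gives
\((j+1)p_{j+1}=(2j+1)p_1p_j-jt_0p_{j-1}\). Hence
\(u_j\triangleq jp_j-(j-1)p_{j-1}\) satisfies
\[
 u_1=p_1>0,\qquad u_{j+1}=t_0u_j+p_1p_j-t_0p_{j-1}\geq t_0u_j,
\]
because \(p_j\geq p_1p_{j-1}\) and \(p_1^2\geq t_0\). So \(u_q>0\), and
\(p_q/p_{q-1}>(q-1)/q>(q-2)/(q-1)\). This is \eqref{eq:gain}.
\end{proof}

\section{Conclusions and open problems}

For \(q\neq3\), the minimality of perfect codes is an equality case of one bound
that holds at every cardinality. The ternary result is less complete. We have
not computed \(C_0\), and we have not removed Lloyd's condition at the finitely
many sphere-packing pairs, if any, with \(e<n<C_0e^7\). Two questions remain.

\begin{enumerate}
\item \emph{Does the ternary bound \(\Dtwo(\C)\geq\delta(V_e)\) hold whenever
\(NV_e\leq3^n\)?} By Proposition~\ref{prop:obstruction}, our certificates cannot
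prove this for all \((n,e)\). They may still exist whenever \(n\geq Ce\).
\item \emph{Does Theorem~\ref{thm:counter} have a binary analogue?} Our
construction needs an odd alphabet size.
\end{enumerate}

\appendix
\section{Uniform estimates for the ternary certificate}
\label{app:uniform}

We prove Lemma~\ref{lem:uniform}. All implied constants are absolute, and a
superscript \(0\) denotes the value at \(\varepsilon=0\). Work modulo \(zQ_e^2\)
in the basis
\[
 E_k\triangleq Q_k\quad(0\leq k<e),\qquad
 E_{e+i}\triangleq Q_eQ_i\quad(0\leq i\leq e).
\]
Let \(\beta_k(s)\) be the coordinates of \(\exp(sz)\), and put
\[
 \rho_k\triangleq\int\beta_k\nu_\varepsilon\,ds,\qquad
 M_k\triangleq\int_0^\infty\beta_k^0\nu_0\,ds .
\]
By \eqref{eq:scaled}, multiplication by \(z\) is a weighted walk on
\(\{0,\ldots,2e\}\). With \(i\triangleq k\bmod e\), the steps from \(k\) to
\(k+1\), \(k\), and \(k-1\) have weights \(1\), \(\varepsilon i\), and
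\(i(1-2\varepsilon^2(i-1))\). In particular, \(\beta_k^0\) has nonnegative
Taylor coefficients and the parity of \(k\). Thus \(M_k>0\), and
\begin{equation}
\label{eq:h0}
 h=\sum_{k<2e}\rho_kE_k,\qquad
 h^0=\sum_{k<2e,\ k\text{ even}}2M_kE_k^0,\qquad c=\tfrac32M_{2e}.
\end{equation}

\paperparagraph{Moments at \(\varepsilon=0\)}
There are at most \(\binom{k+2i}i\) paths from \(0\) to \(k\) with \(i\)
downward steps, each of weight at most \(e^i\). Hence, for \(s\geq0\),
\[
 \frac{s^k}{k!}\leq\beta_k^0(s)\leq\frac{s^k}{k!}\exp(2\sqrt e\,s).
\]
Consider the probability density \(\beta_k^0\nu_0/M_k\) on \((0,\infty)\). Since
\(2\sqrt e\,s\leq8e+s^2/8\), the mean of \(\exp(s^2/4)\) under it is at most
\(2^{k+1}\exp(8e)\). Its moments of order \(p\leq6\) are therefore
\(O(e^{p/2})\), and it gives mass at least \(0.99\) to an interval
\([0,C_1\sqrt e]\). As \((\beta_{k+1}^0)'\geq\beta_k^0\), integration by parts
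gives
\begin{equation}
\label{eq:neighbor}
 M_k\leq\int_0^\infty s\beta_{k+1}^0\nu_0\,ds=O(\sqrt e\,M_{k+1})\qquad(k<2e).
\end{equation}

\paperparagraph{The minorant property}
By the Hermite--Genocchi formula,
\[
 \frac{\widetilde W-h}{Q_e^2}(z)
 =\int\frac{s^{2e}}{(2e)!}\,\mathrm{Av}\exp\bigl(s(X+\xi_0z)\bigr)\,\nu_\varepsilon(s)\,ds,
 \qquad X\triangleq\sum_{i=1}^{2e}\xi_iz_i .
\]
Here the \(z_i\) are the roots of \(Q_e^2\), and the average is over
\((\xi_0,\ldots,\xi_{2e})\) uniform in the simplex. The integrand is
nonnegative, so we may restrict to \(|s|\leq C_1\sqrt e\) for a lower bound.

By Weyl's inequality for the symmetrized Jacobi matrices, the \(z_i\) are within
\(O(\varepsilon e)\) of the roots of \(\He_e^2\). Replacing
\(X,\nu_\varepsilon\) by \(X^0,\nu_0\) thus costs a factor
\(1-O(\varepsilon e^{3/2})\). Since \((\xi_0,X^0)\) and \((\xi_0,-X^0)\) have
the same law and \(\nu_0\) is even, the exponential may then be replaced by
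\(\cosh(sX^0)\cosh(s\xi_0z)\). The resulting integral is least at \(z=0\), where
it equals \(\int_{|s|\leq C_1\sqrt e}\beta_{2e}^0\nu_0\geq1.98M_{2e}\). Hence
\((\widetilde W-h)/Q_e^2\geq\frac74M_{2e}=\frac76c\), as required.

\paperparagraph{The coordinates \(\rho_k\)}
Expand the matrix exponential in powers of its off-diagonal part. Passing from
\(0\) to \(\varepsilon\) multiplies the contribution of a path with \(p\)
nonstationary steps by two factors. One is an average of
\(\exp(\varepsilon sx)\) over a distribution of \(x\in[0,e]\) that depends only
on the path. The other lies in \([1-2\varepsilon^2ep,1]\) and is positive. For
\(|s|\leq S\) we have \(\varepsilon e|s|\leq1\), so
\[
 \beta_k(s)=\beta_k^0(s)+\varepsilon\beta_k^1(s)
 +O(\varepsilon^2)\bigl(e^2s^2\beta_k^0(|s|)+e|s|(\beta_k^0)'(|s|)\bigr).
\]
Here \(\beta_k^1\) is independent of \(\varepsilon\), has the parity of \(k+1\),
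and satisfies \(|\beta_k^1(s)|\leq e|s|\beta_k^0(|s|)\).

For all \(s\), we have \(|\beta_k(s)|\leq\exp(4\sqrt e\,|s|)\). By hypothesis,
\(S\) is at least a large multiple of \(e^{7/6}\). By \eqref{eq:density}, the
range \(|s|>S\) therefore contributes
\(O(\varepsilon^{-1}\exp(-c_1S^2/2))\) to \(\rho_k\). This is
\(O(\varepsilon^2M_k)\), since \(M_k=\Omega(1/k!)\). The tails of the Gaussian
integrals below are negligible for the same reason.

Now multiply the expansion of \(\beta_k\) by \eqref{eq:density} and integrate.
We use parity, the moment bounds, and
\(\int_0^\infty s(\beta_k^0)'\nu_0=\int_0^\infty(s^2-1)\beta_k^0\nu_0\). The
result is
\begin{equation}
\label{eq:rho}
 \rho_k=\begin{cases}
 2M_k+O(\varepsilon^2e^3M_k),&k\text{ even},\\
 \varepsilon\rho_k^1+O(\varepsilon^2e^3M_k),&k\text{ odd},
 \end{cases}
\end{equation}
where \(\rho_k^1\triangleq\int(\beta_k^1-s^3\beta_k^0/6)\nu_0\,ds=O(e^{3/2}M_k)\).

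\paperparagraph{The change of basis}
The intersection numbers of the ternary Hamming scheme of length \(m\) give, for
\(0\leq i\leq e\),
\begin{equation}
\label{eq:product}
 Q_eQ_i=\sum_{\substack{x+u+v=e\\y+u+v=i}}
 \frac{e!\,i!\,\varepsilon^u}{x!\,y!\,u!\,v!}
 \prod_{l=0}^{v-1}\Bigl(1-\frac{x+y+u+l}m\Bigr)\,Q_{x+y+u}.
\end{equation}
Here \(v\) counts the common coordinates of two words that cancel in their sum,
and \(u\) counts those that do not. The product over \(l\) is
\(1+O(\varepsilon^2e^2)\). Apart from that product, a term with \(u\geq2\) is at
most \(\varepsilon^2e^3\) times the term \((x+1,y+1,u-2,v+1)\), which multiplies
the same \(Q_j\).

Let \(E_k[j]\) be the coefficient of \(Q_j\) in \(E_k\). Up to a factor
\(1+O(\varepsilon^2e^3)\), it thus equals the \(u=0\) term \(E_k^0[j]\) if
\(k-j\) is even, and the \(u=1\) term \(\varepsilon E_k^1[j]\) if \(k-j\) is
odd. In both terms the product over \(l\) is omitted, and \(E_k^1[j]=0\) for
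\(k<e\). Comparing factorials in \eqref{eq:product} gives
\[
 E_k^1[j]\leq e^2E_k^0[j+1],\qquad
 E_k^1[j]\leq eE_{k+1}^0[j],\qquad
 E_k^0[j]\leq E_{k+1}^0[j+1],
\]
the last two for \(k<2e\). Also, by \eqref{eq:h0},
\(a_j^0\geq\sum_{k\text{ even}}M_kE_k^0[j]>0\) for even \(j\leq2e\).

We insert these bounds, \eqref{eq:neighbor}, and \eqref{eq:rho} into
\(a_j=\sum_{k<2e}\rho_kE_k[j]+cE_{2e}[j]\). For even \(j\), the even \(k\)
contribute \(a_j^0(1+O(\varepsilon^2e^3))\). Each odd \(k\) contributes
\(O(\varepsilon e^2M_{k+1}\cdot\varepsilon eE_{k+1}^0[j])\), for a total of
\(O(\varepsilon^2e^3a_j^0)\).

For odd \(j\), the terms linear in \(\varepsilon\) define \(a_j^1\). The
remaining error is \(O(\varepsilon^2e^{7/2}a_{j+1}^0)\) from the odd \(k\), and
\(O(\varepsilon^3e^5a_{j+1}^0)\) from the even \(k\). The second error is
absorbed by the first. This proves Lemma~\ref{lem:uniform}.\qed

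\end{document}
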